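\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\Hr}{H^1_{\mathrm{rad}}(\R^N)}
\newcommand{\dx}{\,\mathrm{d}x}

\begin{document}
\title{\bf Short proofs for Schr\"odinger equations with prescribed mass:
the Sobolev subcritical case and the Sobolev critical case with mixed powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the existence theorems of Chen and Tang for
\[
 -\Delta u-\lambda u=f(u)\ \text{ in }\R^N,\qquad \int_{\R^N}u^2\dx=c,\qquad N\ge3 .
\]
For $f(u)=\mu|u|^{q-2}u+|u|^{2^*-2}u$ with $2<q<2^*$, all the solutions, including the second one
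for $q<2+\frac4N$, come from direct minimization. The main tool is an exact inequality for the
pointwise maximum of a function and a Sobolev extremal. It gives both the compactness and the strict
energy bound for the second solution, with no asymptotic expansion, no Palais--Smale sequence and no
distinction between dimensions. For Sobolev subcritical $f$ we apply the classical mountain pass
theorem to a penalized functional. In this case we assume that the energy takes a negative value on
the constraint. This hypothesis is implicit in the original proof, and we show by an example that
the theorem is false without it.

\vskip2mm\noindent
{\bf Keywords:} Nonlinear Schr\"odinger equation; Normalized solution; Critical Sobolev exponent;
Combined powers.

\vskip2mm\noindent
{\bf Mathematics Subject Classification.} 35J20, 35B33, 35Q55
\end{abstract}

\section{Introduction}

We study the problem
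\begin{equation}\label{P}
 \begin{cases}
  -\Delta u-\lambda u=f(u), & x\in\R^N,\\
  \int_{\R^N}u^2\dx=c,
 \end{cases}
\end{equation}
in which $N\ge3$, $c>0$ and $f\in\mathcal C(\R,\R)$ are given and the pair
$(u,\lambda)\in H^1(\R^N)\times\R$ is unknown. With $F(t)=\int_0^tf(s)\,\mathrm ds$, its solutions are
the critical points of
\[
 \Phi(u)=\frac12\|\nabla u\|_2^2-\int_{\R^N}F(u)\dx
 \qquad\text{on}\qquad
 \mathcal S_c=\{u\in H^1(\R^N):\|u\|_2^2=c\}.
\]
Two exponents govern the problem: the $L^2$-critical exponent $\bar q=2+\frac4N$ and the Sobolev
exponent $2^*=\frac{2N}{N-2}$. Chen and Tang \cite{CT} treated a class of nonlinearities with growth
between them, and also the critical problem
\begin{equation}\label{Pc}
 \begin{cases}
  -\Delta u-\lambda u=\mu|u|^{q-2}u+|u|^{2^*-2}u, & x\in\R^N,\\
  \int_{\R^N}u^2\dx=c,
 \end{cases}
\end{equation}
where $\mu>0$ and $2<q<2^*$. Our aim is to reach their three main theorems by a shorter route.
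All references to \cite{CT} are to its arXiv version.

\subsection{The $L^2$-supercritical problem \eqref{P}}

Jeanjean \cite{Je} solved \eqref{P} for odd $f$ with $0<\alpha F(t)\le f(t)t\le\beta F(t)$ for $t\neq 0$,
where $\bar q<\alpha\le\beta<2^*$. He added a scaling variable to $\Phi$ in order to produce a bounded
Palais--Smale ((PS) for short) sequence on $\mathcal S_c$. Jeanjean and Lu \cite{JLu} relaxed the lower
bound under a monotonicity condition. For a Lagrangian approach under other hypotheses, see \cite{CGT}.
The conditions of \cite{CT} are the following.
\begin{itemize}
\item[(F1)] $f\in\mathcal C(\R,\R)$, $f(t)=o(|t|^{\bar q-1})$ as $t\to0$, and $f(t)=o(|t|^{2^*-1})$ as
 $|t|\to\infty$.
\item[(F2)] $0<\bar qF(t)\le f(t)t<2^*F(t)$ for $t\ne0$.
\item[(F3)] For some $\kappa>\frac N2$,
 \[
  \limsup_{|t|\to\infty}\frac{[f(t)t-2F(t)]^\kappa}{|t|^{2\kappa}[f(t)t-\bar qF(t)]}<\infty .
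 \]
\item[(F3$'$)] For some $\kappa>\frac N2$, the quotient in (F3) is bounded on $\R\setminus\{0\}$.
\end{itemize}
The proof in \cite{CT} develops a deformation theory on $\mathcal S_c\times\R$. It also needs the class
of paths in \cite[Lemma 3.1]{CT} to be nonempty, that is,
\begin{itemize}
\item[(F4)] $\inf_{\mathcal S_c}\Phi<0$.
\end{itemize}
This is part of the meaning of ``$L^2$-supercritical'' in \cite{CT}, but it is not listed in the theorem
there. By scaling and Fatou's lemma, it holds for every $c>0$ if $F\ge0$ and $F(t)/|t|^{\bar q}\to\infty$
as $|t|\to\infty$. Put
\[
 \mathcal K_c=\{u\in\mathcal S_c\cap\Hr:\ \Phi|_{\mathcal S_c}'(u)=0\}.
\]

\begin{theorem}\label{T1}
Let $c>0$ and assume {\rm(F1)--(F4)}. Then \eqref{P} has a solution
$(u_c,\lambda_c)\in\Hr\times(-\infty,0)$ with $\Phi(u_c)=\inf_{\mathcal K_c}\Phi$.
\end{theorem}

Under (F4), this contains both parts of \cite[Theorem 1.1]{CT}. The stronger condition (F3$'$), used
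there for the minimality, is not needed.

\begin{remark}\label{R1}
Without (F4), both parts of that theorem fail. Let $N=4$, so that $\bar q=3$ and $2^*=4$, and let
$F(t)=t^4/(1+\sqrt{|t|})^2$. Then
\[
 \frac{f(t)t}{F(t)}=3+\frac1{1+\sqrt{|t|}}\in(3,4)\qquad(t\ne0),
\]
and (F1), (F2) hold. So does (F3$'$), with $\kappa=\frac52$, because $f(t)t-2F(t)\le2F(t)$ and
\[
 \Big(\frac{F(t)}{t^2}\Big)^{5/2}=\frac{|t|^5}{(1+\sqrt{|t|})^5}
 \le\frac{t^4}{(1+\sqrt{|t|})^3}=f(t)t-3F(t).
\]
However, $f(t)t\le4|t|^3$. By \eqref{GN} below, a solution of \eqref{P} with $\lambda<0$ satisfies
$\|\nabla u\|_2^2\le4\|u\|_3^3\le4\mathcal C_{4,3}^3\sqrt c\,\|\nabla u\|_2^2$. This is impossible for
small $c$.
\end{remark}

\subsection{The Sobolev critical problem \eqref{Pc}}

Let $\gamma_q=\frac{N(q-2)}{2q}$. The energy, the Pohozaev functional and the Pohozaev manifold of
\eqref{Pc} are
\begin{gather*}
 \Phi_\mu(u)=\frac12\|\nabla u\|_2^2-\frac\mu q\|u\|_q^q-\frac1{2^*}\|u\|_{2^*}^{2^*},\qquad
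 \mathcal P_\mu(u)=\|\nabla u\|_2^2-\mu\gamma_q\|u\|_q^q-\|u\|_{2^*}^{2^*},\\
 \mathcal M_\mu(c)=\{u\in\mathcal S_c:\mathcal P_\mu(u)=0\}.
\end{gather*}
We write
\begin{equation}\label{ptheta}
 p=q\gamma_q\in(0,2^*),\qquad \theta=\frac{q-p}2=\frac{2^*-q}{2^*-2}\in(0,1),
\end{equation}
so that $p-2$ has the sign of $q-\bar q$. With the best constants $\Sob$ and $\mathcal C_{N,q}$ of
\eqref{GN}, let
\begin{equation}\label{g}
 g_0(s)=\frac{s^2}2-\frac{s^{2^*}}{2^*\Sob^{2^*/2}},\qquad
 K_c=\frac\mu q\,\mathcal C_{N,q}^q\,c^\theta,\qquad g_c(s)=g_0(s)-K_cs^p .
\end{equation}
For $q<\bar q$, Jeanjean, Jendrej, Le and Visciglia \cite{JJLV} define $c_0$ as the unique mass with
$\max_{s>0}s^{-2}g_{c_0}(s)=0$, and $\sqrt{\rho_0}$ as the maximum point. Hence
\begin{equation}\label{c0}
 g_c(\sqrt{\rho_0})>0\qquad\text{for }0<c<c_0,
\end{equation}
which is all we use about these constants. Set
\[
 V(c)=\{u\in\mathcal S_c:\|\nabla u\|_2^2<\rho_0\},\qquad m_\mu(c)=\inf_{V(c)}\Phi_\mu .
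\]

Soave \cite{So} found ground states of \eqref{Pc} when $\mu c^\theta$ is below an explicit bound, and
asked whether there is a second solution for $q<\bar q$. Jeanjean and Le \cite{JLe} found one for
$N\ge4$, and Wei and Wu \cite{WW} for $N=3$. Wei and Wu also removed the bound on $\mu$ for $q>\bar q$.
Chen and Tang \cite{CT} replaced Ghoussoub's minimax principle \cite{Gh} by their deformation theory and
covered all $N\ge3$ and $c<c_0$.

In each of these constructions of the second solution, the decisive step is to bound a minimax level
strictly by $m_\mu(c)+\frac1N\Sob^{N/2}$. For this, a truncated Sobolev extremal is added to a local
minimizer, and the energy of the sum is expanded in the concentration parameter. The expansion depends
on the dimension; in \cite{CT} the cases $N\le5$ and $N\ge6$ are treated separately. A compactness
analysis of (PS) sequences follows. This suggests a question:
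\begin{itemize}
\item[\bf(Q)] {\bf Can both the expansion and the (PS) sequences be avoided?}
\end{itemize}
They can. We prove the next two results, which are \cite[Theorems 1.2 and 1.3]{CT}.

\begin{theorem}\label{T2}
Let $N\ge3$, $2<q<\bar q$, $\mu>0$ and $0<c<c_0$. Then $m_\mu(c)$ is negative and is attained by a
solution of \eqref{Pc}. Moreover, \eqref{Pc} has a second solution
$(u_c,\lambda_c)\in\Hr\times(-\infty,0)$, with
\[
 0<\Phi_\mu(u_c)<m_\mu(c)+\frac1N\Sob^{N/2}.
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $N\ge3$ and $c>0$. Suppose that either
\begin{enumerate}[\rm(i)]
\item $\bar q<q<2^*$ and $\mu>0$, or
\item $q=\bar q$ and $0<\mu<\big(\gamma_{\bar q}\,c^{2/N}\mathcal C_{N,\bar q}^{\bar q}\big)^{-1}$.
\end{enumerate}
Then \eqref{Pc} has a solution $(u_c,\lambda_c)\in\Hr\times(-\infty,0)$ with
$\Phi_\mu(u_c)=\inf_{\mathcal M_\mu(c)}\Phi_\mu$.
\end{theorem}

\begin{remark}
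The new step is Lemma \ref{glue}. We join a function $u$ to a Sobolev extremal by taking their
\emph{maximum} on a small ball, instead of their sum. The Sobolev inequality for the \emph{minimum}
then bounds the cost exactly, and the mass constraint works in our favor because the mass is added
where $u$ is large. The lemma lets us absorb any loss of compactness into the weak limit
(Lemma \ref{closed}), and it gives the strict bound in Theorem \ref{T2}. The proofs of
Theorems \ref{T2} and \ref{T3} use no deformation, no Pohozaev identity, no regularity theory and no
comparison of levels at different masses.

The other ingredients are known. Placing a bubble where the first solution is large goes back to
Tarantello \cite{Ta} and, for \eqref{Pc}, to \cite{WW}. The dilation \eqref{dil} is used to restore the
mass in \cite{WW,CT}. Our functional $I$ is the augmented functional of \cite{Je} in polar coordinates,
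written with a quotient of Weinstein type \cite{We}. Minimizing the maximum along fibers is the Nehari
method \cite{SW}, applied to prescribed mass in \cite{BS,So}. The splitting in Lemma \ref{closed} is
that of \cite{BrL,BN}. In Section \ref{S3}, the use of a penalty for the mass follows an idea found in
\cite{BES} (see also \cite{BM} for the relaxation $\|u\|_2^2\le c$), and the H\"older estimate in
Lemma \ref{sol} is taken from \cite{CT}.
\end{remark}

\begin{remark}
The range in Theorem \ref{T3}(ii) is that of \cite{So}, and is twice as long as the one stated in
\cite{CT}. We have also corrected misprints in \cite{CT}. The sign of $\lambda$ in \eqref{Pc} is the one
used in the proofs there. The constants $c_0$ and $\rho_0$ are those of \cite{JJLV}, as specified in
\cite[Section 4.1]{CT}. The formula for $c_0$ displayed in the introduction of \cite{CT} lacks a factor
$2^{-N/2}$, and the larger value cannot be meant. Indeed, as $q\downarrow2$ we have
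$c_0\to\frac2{N\mu}\Sob^{N/2}$ and $\limsup m_\mu(c)\le-\frac{\mu c}2$, so with the larger value the
two bounds in Theorem \ref{T2} would be incompatible for some $c$ and $q$.
\end{remark}

Section \ref{S2} recalls the classical facts we use and sets up the minimization for \eqref{Pc}.
Theorem \ref{T1} is proved in Section \ref{S3}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S4}.
These last two sections are independent of each other. Our notation is as follows.
\begin{itemize}
\item $\|\cdot\|_s$ is the norm of $L^s(\R^N)$, and integrals without a domain are over $\R^N$.
\item $B_R=\{|x|<R\}$ and $t_\pm=\max\{\pm t,0\}$. For radial $u$, $u(R)$ is its value on $\partial B_R$.
\item $X=H^1(\R^N)\setminus\{0\}$, and $\mathcal R$ is the set of nonnegative, radial, radially
 nonincreasing functions in $X$.
\item $C,C_1,C_2$ are positive constants that may change from line to line.
\end{itemize}

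\section{Variational tools}\label{S2}

\subsection{Classical facts}

\begin{enumerate}[\rm(a)]
\item For $u\in\mathcal D^{1,2}(\R^N)$, $v\in H^1(\R^N)$ and $2<s<2^*$, the Sobolev and
Gagliardo--Nirenberg inequalities read
\begin{equation}\label{GN}
 \Sob\|u\|_{2^*}^2\le\|\nabla u\|_2^2,\qquad
 \|v\|_s\le\mathcal C_{N,s}\|\nabla v\|_2^{\gamma_s}\|v\|_2^{1-\gamma_s}.
\end{equation}
The function $U(x)=[N(N-2)]^{\frac{N-2}4}(1+|x|^2)^{-\frac{N-2}2}$ satisfies
$\|\nabla U\|_2^2=\|U\|_{2^*}^{2^*}=\Sob^{N/2}$. So $U$, its multiples and its dilations give equality
in the first inequality \cite{Tal}.

\item The Schwarz symmetrization $u^*\in\mathcal R$ of $u\in X$ is equimeasurable with $|u|$, and
$\|\nabla u^*\|_2\le\|\nabla u\|_2$ \cite{LL}.

\item The embedding $\Hr\subset L^s(\R^N)$ is compact for $2<s<2^*$ \cite{St}.

\item If $\{u_n\}$ is bounded in $L^s(\R^N)$, $1\le s<\infty$, and $u_n\to u$ a.e., then
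$\|u_n\|_s^s=\|u\|_s^s+\|u_n-u\|_s^s+o(1)$ \cite{BrL}.
\end{enumerate}
The next two facts are needed only in Section \ref{S3}.
\begin{enumerate}[\rm(a)]\setcounter{enumi}{4}
\item If $f$ satisfies (F1) and $u\in H^1(\R^N)$ solves $-\Delta u-\lambda u=f(u)$, then
$\frac{N-2}2\|\nabla u\|_2^2=N\int[F(u)+\frac\lambda2u^2]\dx$ (the Pohozaev identity \cite{BL,Wi}).

\item Let $E$ be a Banach space, $\Psi\in\mathcal C^1(E,\R)$ and $e\in E$. Let $d$ be the infimum of
$\max_\gamma\Psi$ over all paths $\gamma$ from $0$ to $e$. If $d>\max\{\Psi(0),\Psi(e)\}$, then some
sequence satisfies $\Psi(u_n)\to d$ and $\Psi'(u_n)\to0$ (the mountain pass theorem \cite{Wi}).
\end{enumerate}

\subsection{An unconstrained functional for \eqref{Pc}}

Fix $c,\mu>0$ and $q\in(2,2^*)$. For $u\in X$ put
\[
 A(u)=\|\nabla u\|_2^2,\qquad
 Q(u)=\frac\mu q\Big(\frac c{\|u\|_2^2}\Big)^{\theta}\|u\|_q^q,\qquad
 D(u)=\|u\|_{2^*}^{2^*},
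\]
\[
 I(u)=\frac12A(u)-Q(u)-\frac1{2^*}D(u),\qquad I(0)=0.
\]
We use $A$ and $D$ on $\mathcal D^{1,2}(\R^N)$ as well. The functionals $A,Q,D$ are positively
homogeneous of degrees $2,p,2^*$. All three are invariant under
\begin{equation}\label{dil}
 u\mapsto u^\tau,\qquad u^\tau(x)=\tau^{\frac{N-2}2}u(\tau x),\quad\tau>0,
\end{equation}
since $\|u^\tau\|_2^2=\tau^{-2}\|u\|_2^2$ and $\|u^\tau\|_q^q=\tau^{-2\theta}\|u\|_q^q$. In particular,
every $u\in X$ has a dilation in $\mathcal S_c$.

Clearly $I\in\mathcal C^1(X,\R)$. For $u\in\mathcal S_c$ and $\varphi\in H^1(\R^N)$ we have
\begin{gather}
 I(u)=\Phi_\mu(u),\qquad \langle I'(u),u\rangle=\mathcal P_\mu(u),\label{IP}\\
 \langle I'(u),\varphi\rangle=\langle\Phi_\mu'(u),\varphi\rangle-\lambda_u\int u\varphi\dx,
 \qquad\lambda_u=-\frac{2\theta\mu}{qc}\|u\|_q^q<0.\notag
\end{gather}
Thus \emph{a critical point of $I$ that lies in $\mathcal S_c$ solves \eqref{Pc} with $\lambda<0$.}
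By \eqref{GN} and \eqref{g},
\begin{equation}\label{low}
 I(u)\ge g_c(\|\nabla u\|_2)\quad\text{for }u\in X,\qquad\text{and}\qquad
 \max_{s>0}g_0(s)=\frac1N\Sob^{N/2}.
\end{equation}
Define
\begin{equation}\label{M}
 J(u)=\max_{t\ge0}I(tu),\qquad M=\inf_{u\in X}J(u).
\end{equation}
Then $M\ge\sup_{s>0}g_c(s)$ by \eqref{low}.

\begin{lemma}\label{fiber}
Let $h(t)=at^2-bt^p-dt^{2^*}$ with $a,b,d>0$. If $t_0>0$, $h'(t_0)=0$ and $h(t_0)>0$, then $t_0$ is the
only maximum point of $h$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Since $h(0)<h(t_0)$, we have $h'>0$ somewhere in $(0,t_0)$. The function
$h'(t)/t=2a-pbt^{p-2}-2^*dt^{2^*-2}$ is concave in $\log t$. Hence, for some $t_1\in[0,t_0)$, we have
$h'\le0$ on $(0,t_1)$, $h'>0$ on $(t_1,t_0)$ and $h'<0$ on $(t_0,\infty)$. As $h\le0$ on $[0,t_1]$, the
claim follows.
\end{proof}

\begin{lemma}\label{glue}
For every $u\in\mathcal R$ and $\beta>0$ there is $w\in\mathcal R$ such that
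\[
 A(w)\le A(u)+\Sob\beta^{2/2^*},\qquad Q(w)>Q(u),\qquad D(w)=D(u)+\beta .
\]
\end{lemma}

\begin{proof}
Let $\ell=\|u\|_q^q/\|u\|_2^2$. Since $0<\ell\le\sup u^{q-2}\le\infty$ and $q>2$, there is $R>0$ with
\begin{equation}\label{ell}
 \frac q2\,u^{q-2}\ge\ell\quad\text{on }\overline{B}_R .
\end{equation}
Taking first $a$ and then $\tau$ large, we find a Sobolev extremal $W=aU^\tau$ with
\[
 W(R)\le u(R),\qquad\int_{B_R}W^{2^*}\dx\ge D(u)+\beta .
\]
For $t\in[0,1]$ define
\[
 (w,z)=\begin{cases}
 \big(\max\{u,tW\},\ \min\{u,tW\}\big)&\text{in }B_R,\\
 (u,\ tW)&\text{outside }B_R.
 \end{cases}
\]
The pieces match on $\partial B_R$, so $w\in\mathcal R$ and $z\in\mathcal D^{1,2}(\R^N)$. The number
$D(w)$ depends continuously on $t$. It equals $D(u)$ at $t=0$ and is at least $D(u)+\beta$ at $t=1$.
Fix $t$ such that $D(w)=D(u)+\beta$.

At almost every point, $w$ and $z$ agree with $u$ and $tW$ in some order, and so do their gradients.
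Therefore
\[
 A(w)+A(z)=A(u)+A(tW),\qquad D(tW)=D(z)+\beta .
\]
The Sobolev inequality holds for $z$ and is an equality for $tW$. Since $2/2^*<1$, we get
\[
 A(w)-A(u)=A(tW)-A(z)\le\Sob\big[(D(z)+\beta)^{2/2^*}-D(z)^{2/2^*}\big]\le\Sob\beta^{2/2^*}.
\]

Finally, $w\ge u$, with equality outside $B_R$. The convexity of $s\mapsto s^{q/2}$ and \eqref{ell} give
$w^q-u^q\ge\frac q2u^{q-2}(w^2-u^2)\ge\ell(w^2-u^2)$. Integrating, we obtain
$\|w\|_q^q\ge\ell\|w\|_2^2$. As $w\ne u$ and $\theta<1$,
\[
 Q(w)\ge\frac\mu qc^\theta\ell\,\|w\|_2^{2-2\theta}>\frac\mu qc^\theta\ell\,\|u\|_2^{2-2\theta}=Q(u).
 \qedhere
\]
\end{proof}

\begin{lemma}\label{closed}
Let $\{u_n\}\subset X$ be such that $\{A(u_n)\}$ is bounded and $\liminf Q(u_n)>0$. Then there is
$w\in\mathcal R$ such that, along a subsequence,
\[
 A(w)\le\lim_{n\to\infty}A(u_n),\qquad I(tw)\le\lim_{n\to\infty}I(tu_n)\quad\text{for all }t\ge0 .
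\]
\end{lemma}

\begin{proof}
By \eqref{GN} we may assume that $A(u_n)\to a$, $Q(u_n)\to b>0$ and $D(u_n)\to d$. It is enough to find
$w\in\mathcal R$ with $A(w)\le a$, $Q(w)\ge b$ and $D(w)=d$.

Let $v_n$ be the dilation of $u_n^*$ that lies in $\mathcal S_c$. Then $A(v_n)\le A(u_n)$,
$Q(v_n)=Q(u_n)$ and $D(v_n)=D(u_n)$. By (c), a subsequence of $\{v_n\}$ converges to some $u$ weakly in
$H^1(\R^N)$, strongly in $L^q(\R^N)$ and a.e. Thus $\frac\mu q\|u\|_q^q=b>0$ and $\|u\|_2^2\le c$, so
$u\in\mathcal R$ and $Q(u)\ge b$. By (d), $D(v_n-u)\to\beta:=d-D(u)$. Weak convergence and the Sobolev
inequality give
\[
 a\ge\limsup_{n\to\infty}A(v_n)=A(u)+\limsup_{n\to\infty}A(v_n-u)\ge A(u)+\Sob\beta^{2/2^*}.
\]
If $\beta=0$, take $w=u$. If $\beta>0$, take the function $w$ of Lemma \ref{glue}.
\end{proof}

\begin{theorem}\label{min}
If $0<M<\frac1N\Sob^{N/2}$, then $I$ has a critical point $w\in\mathcal R\cap\mathcal S_c$ with $I(w)=M$.
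\end{theorem}

\begin{proof}
Take $\{u_n\}\subset X$ with $J(u_n)\to M$. Since $J$ is constant on rays, we may assume that
$A(u_n)=\Sob^{N/2}$. Then $D(u_n)\le\Sob^{N/2}$, so $J(u_n)\ge I(u_n)\ge\frac1N\Sob^{N/2}-Q(u_n)$. Hence
$\liminf Q(u_n)>0$, and Lemma \ref{closed} gives $w\in\mathcal R$ with $I(tw)\le M$ for all $t\ge0$. Thus
$J(w)=M$. After multiplying $w$ by a positive constant and dilating it, we have $I(w)=M$ and
$w\in\mathcal S_c$.

Let $\varphi\in H^1(\R^N)$. For small $\varepsilon>0$, let $t_\varepsilon$ be a maximum point of
$t\mapsto I(t(w+\varepsilon\varphi))$. The maximum is at least $M>0$, so $t_\varepsilon$ stays bounded as
$\varepsilon\to0$, and each limit point $t$ satisfies $I(tw)\ge M$. By Lemma \ref{fiber},
$t_\varepsilon\to1$. Since $I(t_\varepsilon w)\le M$, the mean value theorem gives
\[
 0\le\frac{I(t_\varepsilon w+\varepsilon t_\varepsilon\varphi)-I(t_\varepsilon w)}\varepsilon
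 \longrightarrow\langle I'(w),\varphi\rangle .
\]
As $\varphi$ is arbitrary, $I'(w)=0$.
\end{proof}

\section{Solutions of the $L^2$-supercritical problem \eqref{P}}\label{S3}

In this section we assume (F1)--(F4) and write $E=\Hr$. By (F1), (F2) and \eqref{GN}, for every
$\varepsilon>0$ there is $C_\varepsilon>0$ with
\begin{equation}\label{eps}
 0\le\int F(u)\dx\le\int f(u)u\dx\le
 \Big(\varepsilon\|u\|_2^{4/N}+C_\varepsilon\|\nabla u\|_2^{2^*-2}\Big)\|\nabla u\|_2^2 .
\end{equation}
Let $u\in X$ solve
\begin{equation}\label{eq}
 -\Delta u-\lambda u=f(u).
\end{equation}
Testing with $u$ and using (e) and (F2), we find
\begin{gather}
 \|\nabla u\|_2^2=\frac N2\int[f(u)u-2F(u)]\dx,\qquad
 \Phi(u)=\frac N4\int[f(u)u-\bar qF(u)]\dx\ge0,\label{Po1}\\
 -\lambda\|u\|_2^2=\frac{N-2}2\int[2^*F(u)-f(u)u]\dx>0.\label{Po2}
\end{gather}

\begin{lemma}\label{conv}
Let $\{(u_n,\lambda_n)\}\subset E\times(-\infty,0]$ be bounded, with $\liminf\|\nabla u_n\|_2>0$ and
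$\Phi'(u_n)-\lambda_nu_n\to0$ in $E^*$. Then a subsequence converges in $E\times\R$ to a solution
$(u,\lambda)$ of \eqref{eq} with $u\ne0$ and $\lambda<0$.
\end{lemma}

\begin{proof}
We may assume that $\lambda_n\to\lambda\le0$ and, by (c), that $u_n\to u$ weakly in $E$, strongly in
$L^{\bar q}(\R^N)$ and a.e. Then $u$ satisfies \eqref{eq} against radial test functions, and hence, by
averaging over rotations, against all test functions. By (F1), for every $\varepsilon>0$ we have
$|f(t)t|\le\varepsilon|t|^{2^*}+C_\varepsilon|t|^{\bar q}$, so $\int f(u_n)u_n\dx\to\int f(u)u\dx$.
Therefore
\[
 \lim_{n\to\infty}\big(\|\nabla u_n\|_2^2-\lambda\|u_n\|_2^2\big)=\int f(u)u\dx
 =\|\nabla u\|_2^2-\lambda\|u\|_2^2 .
\]
The left side is positive, so $u\ne0$, and $\lambda<0$ by \eqref{Po2}. The last display now says that
$u_n\to u$ in an equivalent Hilbert norm on $E$.
\end{proof}

\begin{lemma}\label{sol}
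Let $(u_n,\lambda_n)\in E\times\R$ solve \eqref{eq}, with $\|u_n\|_2^2\to c$ and
$\sup_n\Phi(u_n)<\infty$. Then a subsequence of $\{u_n\}$ converges in $E$ to an element of $\mathcal K_c$.
\end{lemma}

\begin{proof}
By (F1)--(F3), for all $t\in\R$,
\[
 f(t)t-2F(t)\le Ct^2+C[f(t)t-\bar qF(t)]^{1/\kappa}t^2 .
\]
Let $r=\frac{2\kappa}{\kappa-1}$. Then $2<r<2^*$ and $2\gamma_r=\frac N\kappa<2$. From \eqref{Po1},
H\"older's inequality and \eqref{GN},
\[
 \|\nabla u_n\|_2^2\le C\|u_n\|_2^2+C\Phi(u_n)^{1/\kappa}\|u_n\|_r^2\le C+C\|\nabla u_n\|_2^{N/\kappa}.
\]
So $\{u_n\}$ is bounded in $E$. By \eqref{Po2}, for large $n$ the numbers $\lambda_n$ are negative and
bounded. Hence $\|\nabla u_n\|_2^2\le\int f(u_n)u_n\dx$, and \eqref{eps} with small $\varepsilon$ gives
$\liminf\|\nabla u_n\|_2>0$. Now apply Lemma \ref{conv}.
\end{proof}

We next penalize masses larger than $c$. The function $\chi(s)=\sqrt{1+(s-c)_+^2}-1$ is convex and of
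class $\mathcal C^1$. It vanishes on $[0,c]$, and
\begin{equation}\label{chi}
 0\le\chi'(s)\le1,\qquad s-c-1\le\chi(s)\le s\chi'(s)\qquad(s\ge0).
\end{equation}
For integers $k\ge1$ define $\Psi_k(u)=\Phi(u)+k\chi(\|u\|_2^2)$ on $E$.

\begin{lemma}\label{pen}
There is $L>0$ with the following property. For every $k\ge1$, equation \eqref{eq} has a solution
$u_k\in E$, for some $\lambda<0$, with $\|u_k\|_2^2>c$ and $\Psi_k(u_k)\le L$.
\end{lemma}

\begin{proof}
By (F4) there is $v\in\mathcal S_c$ with $\Phi(v_+)+\Phi(-v_-)=\Phi(v)<0$. By (b), either $e=(v_+)^*$ or
$e=-(v_-)^*$ satisfies $\Phi(e)<0$, and $\|e\|_2^2\le c$. So $\Psi_k=\Phi$ on the segment from $0$ to $e$.
Put $L=\max_{0\le t\le1}\Phi(te)$.

Take $\varepsilon=\frac1{8(c+2)}$ in \eqref{eps}, and choose $0<\rho<\min\{1,\|\nabla e\|_2\}$ with
$C_\varepsilon\rho^{2^*-2}\le\frac18$. Since $\|u\|_2^{4/N}\le1+\|u\|_2^2\le c+2+\chi(\|u\|_2^2)$, we get
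$\Psi_k(u)\ge\rho^2/4$ whenever $\|\nabla u\|_2=\rho$. Every path from $0$ to $e$ meets such a $u$.
By (f), there is $\{v_n\}\subset E$ with
\[
 \Psi_k(v_n)\to d\in[\rho^2/4,L],\qquad \Psi_k'(v_n)=\Phi'(v_n)+2k\chi'(s_n)v_n\to0,
\]
where $s_n=\|v_n\|_2^2$. This sequence is bounded, because (F2) and \eqref{chi} give
\[
 \bar q\,\Psi_k(v_n)-\langle\Psi_k'(v_n),v_n\rangle\ge
 \frac2N\|\nabla v_n\|_2^2+\frac{4k}N\|v_n\|_2^2-k\bar q(c+1).
\]

Suppose that $\|\nabla v_n\|_2\to0$ along a subsequence. Then $\Phi(v_n)\to0$ and
$\langle\Phi'(v_n),v_n\rangle\to0$ by \eqref{eps}. It follows that $\chi(s_n)\le s_n\chi'(s_n)\to0$, so
$d=0$, which is false. Lemma \ref{conv} therefore applies with $\lambda_n=-2k\chi'(s_n)$. The limit $u_k$
has $\Psi_k(u_k)=d\le L$ and solves \eqref{eq} with $\lambda=-2k\chi'(\|u_k\|_2^2)<0$. The last
inequality forces $\|u_k\|_2^2>c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
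The solutions of Lemma \ref{pen} have $\Phi(u_k)\ge0$ by \eqref{Po1}. Hence $\Phi(u_k)\le L$ and
$\chi(\|u_k\|_2^2)\le L/k$, so $\|u_k\|_2^2\to c$. By Lemma \ref{sol}, $\mathcal K_c\ne\emptyset$. Every
element of $\mathcal K_c$ solves \eqref{eq}, with $\lambda<0$ by \eqref{Po2}. Applying Lemma \ref{sol} to a
minimizing sequence for $\Phi$ on $\mathcal K_c$, we see that the infimum is attained.
\end{proof}

\section{Solutions of the Sobolev critical problem \eqref{Pc}}\label{S4}

By Theorem \ref{min}, it remains to estimate the level $M$ of \eqref{M}.

\subsection{The case $2<q<\bar q$}

Here $p<2$ and $0<c<c_0$. By the dilation invariance of $I$ and $A$,
\[
 m_\mu(c)=\inf\{I(u):u\in X,\ A(u)<\rho_0\}.
\]

\begin{lemma}\label{loc}
We have $-\frac1N\Sob^{N/2}<m_\mu(c)<0$, and $I$ has a critical point $u\in\mathcal R\cap V(c)$ with
$I(u)=m_\mu(c)$.
\end{lemma}

\begin{proof}
Since $p<2$, we have $I(tv)<0$ for $v\in X$ and small $t>0$. So $m_\mu(c)<0$. Let $s_0=\sqrt{\rho_0}$.
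By \eqref{c0}, $g_0(s_0)>K_cs_0^p>0$, and hence $g_0\ge0$ on $[0,s_0]$. Now \eqref{low} gives
\[
 m_\mu(c)\ge-K_cs_0^p>-g_0(s_0)\ge-\frac1N\Sob^{N/2}.
\]
Let $\{u_n\}$ be a minimizing sequence. Then $Q(u_n)\ge g_0(\|\nabla u_n\|_2)-I(u_n)\ge-I(u_n)$, so
$\liminf Q(u_n)>0$. Lemma \ref{closed} gives $u\in\mathcal R$ with $A(u)\le\rho_0$ and
$I(u)\le m_\mu(c)<0$, and after a dilation $u\in\mathcal S_c$. By \eqref{c0} and \eqref{low},
$A(u)\ne\rho_0$. Thus $u$ minimizes $I$ on the open set $\{A<\rho_0\}\subset X$, and $I'(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The function $u$ of Lemma \ref{loc} is the first solution. Apply Lemma \ref{glue} to it with
$\beta=\Sob^{N/2}$, for which $\Sob\beta^{2/2^*}=\beta$. We obtain $w\in\mathcal R$ with
\[
 I(tw)<h(t):=I(tu)+\Sob^{N/2}\Big(\frac{t^2}2-\frac{t^{2^*}}{2^*}\Big)\qquad\text{for all }t>0 .
\]
By Lemma \ref{loc}, $h'(1)=0$ and $h(1)=m_\mu(c)+\frac1N\Sob^{N/2}>0$. So $h\le h(1)$ by
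Lemma \ref{fiber}. Since the maximum defining $J(w)$ is attained,
\[
 0<g_c(\sqrt{\rho_0})\le M\le J(w)<m_\mu(c)+\frac1N\Sob^{N/2}<\frac1N\Sob^{N/2}.
\]
Theorem \ref{min} now gives a radial solution of \eqref{Pc} with $\lambda<0$ and energy $M$.
\end{proof}

\subsection{The case $\bar q\le q<2^*$}

There is now no local minimizer to start from, and we test $M$ with a single truncated extremal.

\begin{lemma}\label{level}
We have $M<\frac1N\Sob^{N/2}$.
\end{lemma}

\begin{proof}
For $R\ge1$ let $v_R=(U-U(R))_+\in X$. Clearly $A(v_R)\le\Sob^{N/2}$. By convexity,
$v_R^{2^*}\ge U^{2^*}-2^*U(R)U^{2^*-1}$. Since $U^{2^*-1}$ is integrable and $U(R)\le C/R$, we get
$D(v_R)\ge\Sob^{N/2}-C/R$. The function $r^{N-1}U(r)^2$ is bounded because $N\ge3$, so
$\|v_R\|_2^2\le CR$. Also $\|v_R\|_q\ge\|v_1\|_q>0$. Hence $Q(v_R)\ge C_2R^{-\theta}$, and
\[
 I(tv_R)\le\Sob^{N/2}\Big(\frac{t^2}2-\frac{t^{2^*}}{2^*}\Big)+\frac{C_1t^{2^*}}R-\frac{C_2t^p}{R^\theta},
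\]
with $C_1,C_2$ independent of $t$ and $R$. There is $T>0$ such that the right side is negative for all
$t\ge T$ and all large $R$. Since $\theta<1$, we can fix such an $R$ with $C_1T^{2^*-p}<C_2R^{1-\theta}$.
Then the last two terms have a negative sum for $0<t\le T$. Thus $I(tv_R)<\frac1N\Sob^{N/2}$ for all
$t\ge0$, and $M\le J(v_R)<\frac1N\Sob^{N/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In case (i) we have $p>2$. In case (ii) we have $p=2$, and the condition on $\mu$ says that
$K_c<\frac12$. In both cases $g_c(s)>0$ for small $s>0$, so $M>0$. By Lemma \ref{level} and
Theorem \ref{min}, \eqref{Pc} has a radial solution $u_c$ with $\lambda<0$, $I'(u_c)=0$ and
$\Phi_\mu(u_c)=M$. By \eqref{IP}, $u_c\in\mathcal M_\mu(c)$.

Now let $u\in\mathcal M_\mu(c)$ be arbitrary. Then $\langle I'(u),u\rangle=0$ by \eqref{IP}, and
\[
 I(u)=I(u)-\frac12\langle I'(u),u\rangle=\Big(\frac p2-1\Big)Q(u)+\frac1ND(u)>0 .
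\]
Lemma \ref{fiber} gives $\Phi_\mu(u)=I(u)=J(u)\ge M$. Therefore
$\Phi_\mu(u_c)=\inf_{\mathcal M_\mu(c)}\Phi_\mu$.
\end{proof}

\end{document}
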